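# Prescribing the values in Cichoń's diagram by Skolem hulls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldstern, Kellner, Mejía and Shelah assigned almost arbitrary values, possibly with one singular value, to $\mathfrak m$, $\mathfrak p$ and the entries of Cichoń's diagram. They used three or four Boolean ultrapowers followed by a sequence of collapses. Starting from the known forcings for the left side of the diagram, we derive their theorems from one elementary lemma on Skolem hulls. No cardinal is collapsed. One strongly compact cardinal suffices, and it allows all five right-hand values to be singular. We also give a short proof of their theorem on collapses.

## 1. Results

Put $(\mathfrak b_1,\mathfrak d_1)=(\operatorname{add}\mathcal N,\operatorname{cof}\mathcal N)$ and $(\mathfrak b_4,\mathfrak d_4)=(\operatorname{non}\mathcal M,\operatorname{cov}\mathcal M)$. In *order A*, put $(\mathfrak b_2,\mathfrak d_2)=(\operatorname{cov}\mathcal N,\operatorname{non}\mathcal N)$ and $(\mathfrak b_3,\mathfrak d_3)=(\mathfrak b,\mathfrak d)$. In *order B*, exchange these two pairs.

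Let $\mathfrak m_k$ be the Martin number for $k$-Knaster posets, where "1-Knaster" means ccc and "$\omega$-Knaster" means precaliber $\aleph_1$. Then
$$\mathfrak m=\mathfrak m_1\le\mathfrak m_2\le\dots\le\mathfrak m_\omega\le\mathfrak p\le\mathfrak h\le\mathfrak g .$$

**Theorem 1.** *Assume GCH. Fix order A or B, and $1\le k_0\le\omega$. Let*
$$\aleph_1\le\lambda_{\mathfrak m}\le\lambda_{\mathfrak p}\le\lambda_0\le\lambda_1\le\dots\le\lambda_9$$
*be cardinals such that $\lambda_{\mathfrak m},\lambda_{\mathfrak p},\lambda_0,\dots,\lambda_4$ are regular and $\operatorname{cf}\lambda_{9-i}\ge\lambda_i$ for $0\le i\le4$. If one of $\lambda_5,\dots,\lambda_8$ is singular, let $\lambda_{9-s}$ be the first such term, and assume that there is a strongly compact $\kappa$ with $\lambda_{s-1}\le\kappa<\lambda_{9-s}$.*

*Then a cofinality-preserving $\lambda_{\mathfrak p}^+$-cc poset forces:*

- $\mathfrak m_k=\aleph_1$ *for* $k<k_0$, *and* $\mathfrak m_k=\lambda_{\mathfrak m}$ *for* $k_0\le k\le\omega$;
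- $\mathfrak p=\lambda_{\mathfrak p}$, $\ \mathfrak h=\mathfrak g=\lambda_0$ *and* $\mathfrak c=\lambda_9$;
- $\mathfrak b_i=\lambda_i$ *and* $\mathfrak d_i=\lambda_{9-i}$ *for* $1\le i\le4$.

For a Borel relation $R$ on the reals, $\mathfrak b(R)$ and $\mathfrak d(R)$ are the least sizes of an unbounded and of a dominating family. We recall two kinds of "strong witness".

- $\mathrm{LCU}_R(\nu)$ says that there are reals $f_\alpha$ ($\alpha<\nu$) such that $\{\alpha:f_\alpha Rg\}$ is bounded in $\nu$ for every real $g$. It implies $\mathrm{LCU}_R(\operatorname{cf}\nu)$, and hence $\mathfrak b(R)\le\operatorname{cf}\nu\le\mathfrak d(R)$.
- $\mathrm{COB}_R(\nu,\mu)$ says that there are reals $g_t$, indexed by a ${<}\nu$-directed order of size $\mu$, such that every real $f$ satisfies $fRg_t$ for all sufficiently large $t$.

**Theorem 2 (ZFC).** *Let $\tau$ be uncountable and regular, $\zeta=\zeta^{<\tau}\ge\tau$, and $P$ a $\tau$-cc poset. Let $W\subseteq W'$ be corresponding extensions by $P$ and by $P\times\operatorname{Coll}(\tau,\zeta)$. Write $|\cdot|$ for cardinality in $W'$.*

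1. *The cardinals of $W$ in $[\tau,\zeta]$ get size $\tau$. All others are preserved.*
2. *$W$ and $W'$ have the same $H(\tau)$. So they agree on $\min(\mathfrak x,\tau)$ whenever $\mathfrak x$ is defined as the least $\nu$ with $H(\nu^+)\models\varphi$.*
3. *If $\mathfrak b(R)$ or $\mathfrak d(R)$ has value $\nu$ in $W$, it has value $|\nu|$ in $W'$.*
4. *For $\nu$ regular in $W$, the properties $\mathrm{LCU}_R(\nu)$ and $\mathrm{COB}_R(\nu,\mu)$ in $W$ imply, respectively, $\mathrm{LCU}_R(|\nu|)$ and $\mathrm{COB}_R(|\nu|,|\mu|)$ in $W'$.*

### Previous results

Cichoń's maximum was obtained by Boolean ultrapowers in [4] for order A and in [5] for order B; see also [6]. The case of Theorem 1 with $\lambda_5,\dots,\lambda_8$ regular is due to Goldstern, Kellner, Mejía and Shelah [2, 3]. They restrict a left-side forcing to an intersection of nine elementary submodels, eight of them unions of chains, and track directed sets through the intersections. Cardona and Mejía [8] recast that argument in the Tukey order.

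A singular $\mathfrak d$ or $\operatorname{cov}\mathcal M$ is treated in [1], using three or four strongly compact cardinals. The main results there are the collapse lemma [1, Lemma 4.5] and the assignment theorems [1, Theorems 4.7, 4.8, 4.10]. Theorem 2 contains the former. Theorem 1 contains the latter, as we check in Section 7.

### What is new

We keep the idea of [2] of forcing with the version of a poset that lies in a small model. We build that model *upwards*, by adjoining ordinals. A step does not disturb earlier steps, because the image of a small set under a function is small. An ordinary ultrapower embedding can be inserted between two steps, so one short induction handles both regular and singular values.

The proof of Theorem 1 thus needs no Boolean ultrapowers, no intersections of models, no COB witnesses and no collapsing of cardinals. It also gives more than [1]: cofinalities are preserved, $\mathfrak h$ and $\mathfrak g$ stay under control, and one compact cardinal allows five singular values. Theorem 2(3) shows that values survive a collapse even without strong witnesses.

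## 2. The left side

Like [1, 2, 3], we start from the published forcings for the left side. Call $\theta_1<\dots<\theta_5$ *admissible* if each is the successor of an uncountable regular cardinal and $\theta_i^+<\theta_{i+1}$ for $i\le4$.

**Fact 3** ([4, Theorem 1.35] for order A; [5, §2] for order B). *There are Borel relations $R_i$ with $(\mathfrak b(R_i),\mathfrak d(R_i))=(\mathfrak b_i,\mathfrak d_i)$ for which the following holds. Assume GCH and let $\theta_1,\dots,\theta_5$ be admissible. There is a finite support iteration, whose length has size and cofinality $\theta_5$ and whose iterands are $\sigma$-$k$-linked for every finite $k$, forcing*
$$\mathfrak c=\theta_5,\qquad \mathfrak b_i=\theta_i,\qquad \mathrm{LCU}_{R_i}(\nu)\ \text{ for all regular }\nu\in[\theta_i,\theta_5]\qquad(1\le i\le4).\tag{L}$$
*After its initial block of Cohen reals, arbitrary ccc iterands of size ${<}\theta_1$ may be interleaved without affecting* (L).

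For the last sentence, which [1] also relies on, see [3, §§2.1, 8] and [7, §3]. For $\operatorname{cov}\mathcal N$, the sources prove LCU for an auxiliary relation that is Tukey below the standard one (see [7, §2]). The Tukey map carries their witnesses to witnesses for the standard relation.

The following supplement is known from [3]. We include a direct proof in Section 6.

**Proposition 4.** *Given $1\le k_0\le\omega$ and an uncountable regular $\lambda<\theta_1$, the ccc poset forcing* (L) *can be chosen to force also $\mathfrak p\ge\theta_1$, $\ \mathfrak m_k=\aleph_1$ for $k<k_0$, and $\mathfrak m_k=\lambda$ for $k\ge k_0$.*

We shall force with this poset as computed in a transitive model that is wrong about cofinalities.

## 3. The model

Throughout, $M$ is a transitive set elementarily equivalent to some $H(\chi)$ with $\chi$ large and regular, and $N\prec M$. Sizes and cofinalities are computed in $V$ unless $M$ is mentioned. A set is *${<}\rho$-closed* if it contains all sequences of its elements of length ${<}\rho$.

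Fix $\theta_5\in N$. An $M$-regular cardinal $\theta\in N$ **fits $(b,d)$** in $N$ if:

- **(F1)** every subset of $N$ of size ${<}b$ is included in some $x\in N$ with $|x|^M<\theta$;
- **(F2)** $N$ is included in the union of at most $d$ sets $x\in N$ with $|x|^M<\theta$;
- **(F3)** $\operatorname{cf}(N\cap\theta)=b$, and the cardinals $\operatorname{cf}(N\cap\nu)$, for $M$-regular $\nu\in N\cap[\theta,\theta_5]$, have supremum at least $d$.

These properties depend only on the isomorphism type of $(N,\in,\theta,\theta_5)$.

The hulls in the next lemma are a standard device, familiar from the study of mutual stationarity [9].

**Lemma 5.** *Let $\rho$ be uncountable and regular, and let $N\prec M$ both be ${<}\rho$-closed. Let $\theta\in N$ be $M$-regular, with $\theta\ge\rho$. Suppose that the set of sequences $X=({}^{<\theta}\theta)^M$ has size $\theta$ in $M$. For $A\subseteq\theta$ put*
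$$N[A]=\{f(a): f\in N\text{ is a function on }X,\ a\in{}^{<\rho}A\}.$$

**(a)** *$N\cup A\subseteq N[A]\prec M$. The model $N[A]$ is ${<}\rho$-closed and has size at most $|N|\cdot|{}^{<\rho}A|$.*

**(b)** *Let $\nu\in N$ be $M$-regular, with $\nu>\theta$. Then $N\cap\nu$ is cofinal in $N[A]\cap\nu$. If $\nu$ fits $(b,d)$ in $N$, it does so in $N[A]$.*

**(c)** *Let $\lambda\ge\rho$ be regular, and suppose $\operatorname{cf}\theta>|N|\cdot\lambda^{<\rho}$. There is $A\subseteq\theta$ of size $\lambda$ with $\operatorname{cf}(N[A]\cap\theta)=\lambda$. Moreover, $N[A]$ is the union of an increasing $\lambda$-chain of elementary submodels, none of which includes $N[A]\cap\theta$.*

*Proof.* (a) Constant functions and projections give $N\cup A\subseteq N[A]$. The size bound is clear.

Given $\langle f_\xi(a_\xi):\xi<\gamma\rangle$ with $\gamma<\rho$, concatenate the $a_\xi$ into one $a\in{}^{<\rho}A$. Closure of $N$ implies $\rho\subseteq N$, so the sequence of the $f_\xi$ and the sequence of lengths of the $a_\xi$ belong to $N$. Hence so does the function that cuts its argument into blocks of these lengths and applies the $f_\xi$. Its value at $a$ is the given sequence. This proves closure.

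For elementarity, it now suffices to consider one parameter. Suppose $M\models\exists y\,\varphi(y,f(a))$. There is $g\in N$ choosing a witness $g(u)$ for every $u\in X$ for which $M\models\exists y\,\varphi(y,f(u))$. Then $g(a)$ is a witness in $N[A]$.

(b) For $y\subseteq X$ write
$$x(y)=\{f(u):f\in x\text{ is a function on }X,\ u\in y\}.$$
If $x\in N$ and $|x|^M<\nu$, then $x(X)\in N$ and $|x(X)|^M<\nu$. Also $f(a)\in x(X)$ whenever $f\in x$. So replacing each $x$ by $x(X)$ preserves (F1) and (F2).

Taking $x=\{f\}$, an ordinal $f(a)<\nu$ is at most $\sup(x(X)\cap\nu)$, which lies in $N\cap\nu$. This proves the first assertion. Applying it to all $M$-regular cardinals of $N$ from $\nu$ upwards preserves (F3).

(c) For $\xi<\lambda$ define recursively
$$N_\xi=N[\{\delta_\eta:\eta<\xi\}],\qquad \delta_\xi=\sup(N_\xi\cap\theta).$$
By the size bound, $\delta_\xi<\theta$. Clearly $\delta_\xi\in N_{\xi+1}\setminus N_\xi$. Put $A=\{\delta_\xi:\xi<\lambda\}$. As $\lambda\ge\rho$ is regular, $N[A]=\bigcup_\xi N_\xi$. So the $\delta_\xi$ increase cofinally in $N[A]\cap\theta$. ∎

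Assume now the hypotheses of Theorem 1. Put $\mu=\lambda_9$ and $\chi=\mu^{+\omega+1}$.

**Proposition 6.** *There are a transitive ${<}\lambda_0$-closed model $N\equiv H(\chi)$ of size $\mu$, and cardinals $\theta_1,\dots,\theta_5$ of $N$ above $\mu$, admissible in $N$, such that:*

1. *$\theta_i$ fits $(\lambda_i,\lambda_{9-i})$ in $N$ for $1\le i\le4$;*
2. *every poset that is ccc in $N$ is ccc in $V$;*
3. *$N$ is the union of an increasing chain $\langle N_\xi:\xi<\lambda_0\rangle$ of elementary submodels, none of which includes $\theta_1$.*

When $\lambda_5,\dots,\lambda_8$ are regular, the proof simply descends through $\mu^{+10},\mu^{+9},\dots,\mu^{+3}$. It uses Lemma 5(c) to give their traces on $N$ the cofinalities $\lambda_5,\lambda_4,\lambda_6,\lambda_3,\lambda_7,\lambda_2,\lambda_8,\lambda_1$.

*Proof.* If $\lambda_5,\dots,\lambda_8$ are regular, put $\kappa=\mu^+$. Otherwise let $j:V\to V'$ be the ultrapower by a fine $\kappa$-complete ultrafilter on $[\mu]^{<\kappa}$. It has critical point $\kappa$, the class $V'$ is ${<}\kappa$-closed, and
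$$\operatorname{cf}^{V'}\nu\ge j(\kappa)\quad\Longrightarrow\quad\operatorname{cf}\nu>\mu.\tag{1}$$
To see (1), write $\nu=[g]$ with $\operatorname{cf}g(u)\ge\kappa$ for all $u$. If $f_\xi<g$ pointwise for $\xi<\mu$, then $u\mapsto\sup_{\xi\in u}f_\xi(u)$ represents a bound below $\nu$ for all the $[f_\xi]$.

We go through stages $i=4,3,2,1,0$. Successor cardinals are computed in the current $M$. Before stage $i$ we have $N\prec M\equiv H(\chi)$ and $\sigma,\theta_{i+1},\dots,\theta_5\in N$ such that:

- $N$ and $M$ are ${<}\lambda_i$-closed, $M$ is ${<}\kappa$-closed, and $|N|\le\lambda_{9-i}$;
- $\sigma$ is $M$-regular, and every $M$-regular cardinal $\ge\sigma$ has cofinality ${>}\mu$;
- $\theta_{i+1}=\sigma^{+(2i+2)}$, and $\theta_k$ fits $(\lambda_k,\lambda_{9-k})$ for $i<k\le4$.

Start with $M=H(\chi)$, $\sigma=\mu^+$, $\theta_5=\sigma^{+10}$, and a ${<}\lambda_4$-closed $N\prec M$ of size $\lambda_4$ containing $\sigma$. Every hull at stage $i$ will be taken at some $\theta<\theta_{i+1}$. By Lemma 5(b), the earlier $\theta_k$ therefore continue to fit.

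**Stage $i\ge1$.** Put $b=\lambda_i$ and $d=\lambda_{9-i}$. By GCH, $d^{<b}=d$. We first take care of $d$.

*If $d$ is regular*, put $\theta_i=\sigma^{+2i}$. Enlarge $N$ by Lemma 5(c), with $(\theta,\rho,\lambda)=(\theta_i^+,b,d)$.

*If $d$ is singular*, then $\lambda_{i-1}\le\kappa<d$. Replace $N$ by $N[d]$, with $(\theta,\rho)=(\sigma,b)$. Now $N\cap\nu=\nu$ for all $\nu<d$. Redefine $\sigma=\max(\kappa,b)$ and put $\theta_i=\sigma^{+2i}$. Since $d$ is a limit cardinal, $\theta_i^+<d<\theta_{i+1}$. Then replace
$$M,\ N,\ \sigma,\ \theta_i,\dots,\theta_5\qquad\text{by}\qquad j(M),\ j''N,\ j(\sigma),\ j(\theta_i),\dots,j(\theta_5).$$
This changes $N$ only by an isomorphism. The new $M$ is ${<}\kappa$-closed, and the new $N$ is ${<}\lambda_{i-1}$-closed because $\lambda_{i-1}\le\kappa$. By ${<}\kappa$-closure, every regular cardinal $\ge\sigma$ of the old $M$ had cofinality $\ge\kappa$. So elementarity and (1) restore the requirement on $\sigma$.

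In both cases we now have $|N|\le d$. Property (F1) holds for $\theta_i$ and $b$, since $N$ is isomorphic to a ${<}b$-closed model in which $\theta_i\ge b$. The supremum in (F3) is at least $d$, using only cardinals $\nu>\theta_i$.

Next we take care of $b$. Apply Lemma 5(c) with $(\theta,\rho,\lambda)=(\theta_i,\lambda_{i-1},b)$. The resulting $N[A]$ satisfies (F3), by parts (b) and (c). It satisfies (F2) because it has size at most $d$.

For (F1), take fewer than $b$ elements $f_\xi(a_\xi)$. Cover the $f_\xi$ by some $x\in N$ with $|x|^M<\theta_i$. Fewer than $b$ ordinals occur in the $a_\xi$, so they all lie below some $\delta\in N[A]\cap\theta_i$. Write $\theta_i=\eta^+$ and $y=({}^{<\eta}\delta)^M$. Then $x(y)\in N[A]$ contains every $f_\xi(a_\xi)$. Since $\eta$ is $M$-regular, GCH in $M$ gives $|x(y)|^M\le\eta$.

Thus $\theta_i$ fits $(b,d)$ in $N[A]$. Replace $N$ by $N[A]$ and pass to the next stage.

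**Stage 0.** With $(\theta,\rho)=(\sigma,\lambda_0)$, replace $N$ by $N[\mu+1]$, and then enlarge it by Lemma 5(c) with $\lambda=\lambda_0$. The result has size $\mu^{<\lambda_0}=\mu$. Its transitive collapse has properties 1 and 3, and the collapse map fixes $\mu$.

Finally, a ccc poset of the collapsed model embeds, preserving incompatibility, into a ccc poset of $M$. The latter is ccc in $V$, since $M$ is closed under $\omega_1$-sequences. This gives property 2. ∎

## 4. Proof of Theorem 2

By Easton's lemma [10, Lemma 15.19], a ${<}\tau$-closed poset is ${<}\tau$-distributive after $\tau$-cc forcing. So $W'$ has no new ${<}\tau$-sequences of elements of $W$, which gives (2).

The collapse has size $\zeta$ and makes $|\zeta|=\tau$. This gives (1). It also shows that every regular cardinal $\nu$ of $W$ has cofinality $|\nu|$ in $W'$.

Let $Y\in W'$ be a subset of a set in $W$. If $|Y|<\tau$, then $Y\in W$, with the same size there. Otherwise, the possible values of a name for an enumeration of $Y$ form a set $Z\supseteq Y$ in $W$ of $W$-size at most $\max(|Y|,\zeta)$. In either case, $Y$ is covered by a set from $W$ that has the same size in $W'$.

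The two models have the same reals, and supersets of unbounded or dominating families are again such families. This gives (3). (Covering arguments of this kind go back to Mildenberger [11].)

For (4), keep the old witnesses. Restrict an LCU witness to a cofinal set of order type $|\nu|$. A ${<}\nu$-directed order remains ${<}|\nu|$-directed: by distributivity if $\nu\le\zeta$, and by the covering just described if $\nu>\zeta$. ∎

## 5. Proof of Theorem 1

Take $N$ from Proposition 6. Proposition 4 holds in $H(\chi)$, since for parameters below $\mu^{+\omega}$ it concerns only objects in $H(\mu^{+\omega})$. Hence it holds in $N$. Let $P\in N$ be the poset it provides for $\theta_1,\dots,\theta_5$, $k_0$ and $\lambda=\lambda_{\mathfrak m}$. Then $P$ is ccc in $V$.

Let $G\subseteq P$ be generic over $V$, and put $W=V[G]$. By ccc, a sequence in $W$ of fewer than $\lambda_0$ elements of $N$ has a name built from fewer than $\lambda_0$ elements of $N$. That name belongs to $N$. Hence $N[G]$ is ${<}\lambda_0$-closed in $W$.

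In particular, $N[G]$ and $W$ have the same reals and the same $H(\lambda_0)$. It follows that, in $W$,
$$\mathfrak c=|\theta_5|=\lambda_9\qquad\text{and}\qquad\mathfrak p\ge\lambda_0 .$$

**Cichoń's diagram.** Fix $1\le i\le 4$. Suppose $x\in N$ and $|x|^N<\theta_i$. The reals named by members of $x$ have a common $R_i$-bound $g_x$, because $N[G]\models\mathfrak b_i=\theta_i$.

By ccc, any set of fewer than $\lambda_i$ reals of $W$ has names lying in a ground-model subset of $N$ of size ${<}\lambda_i$. By (F1), some $g_x$ bounds it. By (F2), at most $\lambda_{9-i}$ of the $g_x$ form a dominating family. So $\mathfrak b_i\ge\lambda_i$ and $\mathfrak d_i\le\lambda_{9-i}$.

The LCU witnesses of $N[G]$ remain witnesses in $W$. So $\mathfrak b_i\le\operatorname{cf}\nu\le\mathfrak d_i$ for every $N$-regular $\nu\in[\theta_i,\theta_5]$. By (F3), $\mathfrak b_i\le\lambda_i$ and $\mathfrak d_i\ge\lambda_{9-i}$.

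**The bound $\mathfrak g\le\lambda_0$.** We use an argument of Blass [12]. We may assume $P\in N_0$. Then $N_\xi[G]\prec N[G]$, and by ccc it has the same ordinals as $N_\xi$. It contains a bijection between the reals and $\theta_5$, but does not include $\theta_5$. So it omits a real.

Let $D_\xi$ consist of the infinite subsets of $\omega$ that have no infinite subset in $N_\xi[G]$. These families are downward closed under $\subseteq^*$, and $\bigcap_{\xi<\lambda_0}D_\xi=\emptyset$.

Given an interval partition $\langle I_n:n<\omega\rangle$, choose $\eta\ge\xi$ such that the partition lies in $N_\eta[G]$. Choose $r\in2^\omega\setminus N_\eta[G]$, and put
$$a=\bigcup\{I_n:n\text{ codes an initial segment of }r\}.$$
Any infinite subset of $a$, together with the partition, computes $r$. So $a\in D_\xi$, and $D_\xi$ is groupwise dense.

Thus $\mathfrak g\le\lambda_0$ in $W$ and in every extension with the same reals. In particular, $W\models\mathfrak p=\mathfrak h=\mathfrak g=\lambda_0$.

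**Lowering $\mathfrak p$.** Put $\tau=\lambda_{\mathfrak p}$. If $\tau=\lambda_0$, let $W'=W$. Otherwise, following Dow and Shelah (see [3, §7]), obtain $W'$ by forcing over $W$ with the tree $Q=({}^{<\tau}\tau)^V$.

This tree has size $\tau$ and is dense in $\operatorname{Coll}(\tau,\tau)$. So $P\times Q$ is $\tau^+$-cc. By Section 4 with $\zeta=\tau$, the extension preserves cofinalities, $H(\tau)$, the values of $\mathfrak c,\mathfrak b_i,\mathfrak d_i$, and the inequality $\mathfrak p\ge\tau$.

In $W$, use $\mathfrak p>\tau$ to choose recursively infinite sets $a_t\subseteq\omega$ for $t\in Q$, which are $\subseteq^*$-decreasing along branches and almost disjoint at incomparable nodes. A pseudo-intersection $a$ of the sets along the generic branch would belong to $W$. It would define the branch there as $\{t:a\subseteq^*a_t\}$, which is impossible. Hence $W'\models\mathfrak p=\tau$.

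Now take fewer than $\lambda_0$ many $Q$-names $\dot E_\xi$ for dense open subsets of $([\omega]^\omega,\subseteq^*)$. For each $\xi$ and each $q\in Q$, the set
$$\{a:\exists q'\le q\ \ q'\Vdash a\in\dot E_\xi\}$$
is dense open in $W$. There are fewer than $\lambda_0=\mathfrak h^W$ such sets. Any element of their intersection is forced into every $\dot E_\xi$. Hence $W'\models\mathfrak h=\mathfrak g=\lambda_0$.

**The Martin numbers.** Martin's axiom for $\nu$ dense sets and $k$-Knaster posets reduces to posets of size at most $\nu$, so it is a statement about $H(\nu^+)$. Thus $W'$ and $N[G]$ agree on $\min(\mathfrak m_k,\tau)$. In $N[G]$ we have $\mathfrak m_k\le\lambda_{\mathfrak m}\le\tau$, and in $W'$ we have $\mathfrak m_k\le\mathfrak p=\tau$. So the two models agree on $\mathfrak m_k$. ∎

## 6. Proof of Proposition 4

The examples below adapt those of Todorčević [13], Barnett [14], and Devlin and Shelah [15].

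Let $\mathcal K$ be the class of posets that are $k$-Knaster for every finite $k\le k_0$. Into the iteration of Fact 3, first insert the forcing that adds $\lambda$ Cohen reals. Let $V_0$ and $V_1$ be the models just before and after this step. Then use bookkeeping to insert each of the following cofinally often:

- all members of $\mathcal K$ of size ${<}\lambda$;
- the usual $\sigma$-centered posets adding pseudo-intersections to filter bases of size ${<}\theta_1$.

The result forces (L) and $\mathfrak p\ge\theta_1$. Let $T$ be the remaining iteration over $V_1$. Each of its iterands is a union of fewer than $\lambda$ linked sets. Finite support iterations preserve the $k$-Knaster property, so $T$ and its tails lie in $\mathcal K$.

We use the following observation, for finite $k\ge2$.

$(*)$ *Suppose a $k$-Knaster poset adds an uncountable set $Y$ all of whose $k$-element subsets lie in a given ground-model family. Then such a set exists in the ground model.*

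Indeed, choose distinct $y_\alpha$ and conditions $p_\alpha\Vdash y_\alpha\in\dot Y$ for $\alpha<\omega_1$, and pass to an uncountable $k$-linked subfamily.

**The bound $\mathfrak m_{k_0}\ge\lambda$.** A poset on an ordinal below $\lambda$, together with fewer than $\lambda$ dense sets, appears at an intermediate stage. If it lies in $\mathcal K$ in the final model, then it does so at all sufficiently late stages, by $(*)$ and the downward absoluteness of ccc. So the bookkeeping adds a filter meeting those dense sets.

**The equality $\mathfrak m_k=\aleph_1$ for $k<k_0$.** Here $T$ is $(k+1)$-Knaster. For $k=1$, a Cohen real adds a Suslin tree [16]. So $V_1$ has one, and it remains Suslin by $(*)$.

For $k\ge2$, call a subset of $\omega^\omega$ *thin* if each node in its tree of initial segments has at most $k$ immediate successors. Thin sets are nowhere dense, and a set is thin exactly when all its $(k+1)$-element subsets are. Let $Z$ consist of $\aleph_1$ of the inserted Cohen reals. It is a Luzin set in $V_1$. By $(*)$, all its thin subsets in the final model are countable.

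Consider the finite partial maps $Z\to\omega$ with thin fibres. Classify a condition $p$ by a level $n$ that separates its domain, together with the map $z{\restriction}n\mapsto p(z)$. There are countably many classes, and the union of any $k$ conditions in one class is a condition. So this poset is $k$-Knaster. If $\mathfrak m_k>\aleph_1$, then $Z$ is a countable union of thin sets, a contradiction.

**The bound $\mathfrak m_\omega\le\lambda$.** Let $S=\{\delta<\lambda:\operatorname{cf}\delta=\omega\}$. In $V_0$, fix cofinal sets $L_\delta\subseteq\delta$ of order type $\omega$ for $\delta\in S$. View the inserted Cohen reals as maps $c_\delta:L_\delta\to2$.

In the final model, let $U$ consist of the pairs $(u,h)$ such that $u\subseteq S$ is finite, $h:\bigcup_{\delta\in u}L_\delta\to2$, and $h{\restriction}L_\delta=^*c_\delta$ for all $\delta\in u$. Order $U$ by extension.

We check that $U$ has precaliber $\aleph_1$. Given $(u_\alpha,h_\alpha)$ for $\alpha<\omega_1$, we may assume that the $u_\alpha$ form a $\Delta$-system with root $r$, and that the $h_\alpha$ agree on $\bigcup_{\delta\in r}L_\delta$. Put $B_\alpha=\bigcup_{\delta\in u_\alpha\setminus r}L_\delta$. A countable set of ordinals has countable closure, so it has infinite intersection with only countably many $L_\delta$. After thinning out, each set
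$$e_\alpha=B_\alpha\cap\bigcup_{\beta<\alpha}B_\beta$$
is therefore finite. By Fodor's lemma, $e_\alpha$ and $h_\alpha{\restriction}e_\alpha$ are constant on an uncountable set. The corresponding conditions are centered.

Suppose $\mathfrak m_\omega>\lambda$. The $L_\delta$ are almost disjoint, so each requirement $\delta\in u$ is dense in $U$. Hence there is $F:\lambda\to2$ with $F{\restriction}L_\delta=^*c_\delta$ for all $\delta\in S$. In $V_1$, choose $p_\delta\in T$ forcing that $\dot F$ extends a specified cofinite part $c'_\delta$ of $c_\delta$.

We may assume that $p_\delta$ specifies, at each coordinate of its support, the index of a linked piece containing its value there. Identify the coordinates occurring in these supports with ordinals below $\lambda$. By Fodor's lemma and the regularity of $\lambda$, the set $\operatorname{supp}(p_\delta)\cap\delta$ and the indices on it are constant on a stationary $S'\subseteq S$. Intersecting with a club, we may also assume $\operatorname{supp}(p_\beta)\subseteq\delta$ for $\beta<\delta$ in $S'$.

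The $p_\delta$ for $\delta\in S'$ are then pairwise compatible. So a single $F':\lambda\to2$ in $V_1$ extends all $c'_\delta$ with $\delta\in S'$. But by ccc, for club many $\delta$ we have
$$F'{\restriction}\delta\in V_0[\langle c_\beta:\beta\in S\cap\delta\rangle].$$
For such a $\delta\in S'$, the Cohen real $c_\delta$ would belong to this model, over which it is generic. This is a contradiction. ∎

## 7. Comparison with the statements in [1]

### The assignment theorems

Theorems 4.7, 4.8 and 4.10 of [1] assume GCH and prescribe values $\aleph_{\alpha_{\mathfrak m}},\aleph_{\alpha_{\mathfrak p}},\aleph_{\alpha_1},\dots,\aleph_{\alpha_9}$, the first two being regular. Apply Theorem 1 to these cardinals, with $\lambda_0=\lambda_{\mathfrak p}$. In Theorem 4.7 all indices are successors, so there is nothing to check.

For Theorems 4.8 and 4.10 put $s=3$ and $s=4$, respectively, and set $\alpha_0=0$. Their hypotheses provide a strongly compact $\kappa>\alpha_{s-1}$ and ordinals $\beta_l\ge\alpha_l$ for $l\le s$, with $\beta_s>\kappa$. Writing $l=\min(i-1,s)$, they require the cardinal
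$$\aleph_{\beta_l+(\alpha_i-\alpha_l)}$$
to be regular for $i\ne9-s$, and to have cofinality at least $\aleph_{\beta_s}$ for $i=9-s$.

If $\alpha_i$ is a successor or equals $\alpha_l$, then $\lambda_i$ is regular, by induction. Otherwise there are two cases.

- If $i\ne9-s$, the displayed index is weakly inaccessible and exceeds $\beta_l$. It therefore equals $\alpha_i$, so $\lambda_i$ is regular.
- If $i=9-s$, then $\operatorname{cf}\lambda_i\ge\aleph_{\beta_s}\ge\lambda_s$. Also $\lambda_{s-1}<\kappa<\lambda_i$.

So Theorem 1 applies.

### The versions without GCH

Theorems 3.6 and 3.7 of [1] are intermediate steps there. Under GCH they are cases of Theorem 1, but they are stated with local cardinal arithmetic in place of GCH. Our argument gives this form too.

With $s=3$ or $4$ as above and $\lambda_0=\lambda_{\mathfrak h}$, their hypotheses give strongly compact cardinals
$$\lambda_0\le\kappa_1<\lambda_1<\dots<\kappa_s<\lambda_s,$$
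together with $\lambda_{\mathfrak p}^{<\lambda_{\mathfrak p}}=\lambda_{\mathfrak p}$ and $\lambda_{9-i}^{<\lambda_i}=\lambda_{9-i}$ for $0\le i\le s$.

They also give the arithmetic under which [6, Theorem 5.3] for order A, and [7, §4] for order B, supply the iteration of Fact 3 with $\theta_i=\lambda_i$ for $i\le4$ and $\theta_5=\lambda_{9-s}$. Its length now has cofinality $\lambda_4$, which does not affect Section 6. In order A the fourth pair is witnessed differently: by $\mathrm{LCU}(\lambda_4)$, $\mathrm{LCU}(\lambda_5)$, and a COB family on a fixed ground-model ${<}\lambda_4$-directed set $I$ of size $\lambda_5$.

Take $\chi$ sufficiently large. Start with a ${<}\lambda_s$-closed $N\prec M=H(\chi)$ of size $\lambda_{9-s}$, containing these parameters and including $\lambda_{9-s}+1$. For $i=s,\dots,1$ proceed as follows.

1. The current $N$ is ${<}\lambda_i$-closed, has size $\lambda_{9-i}$, and includes $\lambda_{9-i}+1$. So $\theta_i=\lambda_i$ already fits $(\lambda_i,\lambda_{9-i})$.
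2. Apply an embedding $j$ as in Section 3, with critical point $\kappa_i$.
3. Replace $N$ by $N[\lambda_{10-i}+1]$, with $(\theta,\rho)=(j(\kappa_i),\lambda_{i-1})$. Lemma 5 applies, since $\theta$ is inaccessible in $M$ and lies below the new $\theta_i$.

Finish with Lemma 5(c) at the last $\theta$, with $\rho=\lambda=\lambda_0$, and take the transitive collapse. Section 5 now applies unchanged, except for the fourth pair in order A.

For that pair, the images of $\lambda_4$ and $\lambda_5$ have cofinalities $\lambda_4$ and $\lambda_5$ by Lemma 5(b), so LCU gives $\mathfrak b_4\le\lambda_4$ and $\mathfrak d_4\ge\lambda_5$. The copy of $I$ stays cofinal in the trace on $N$ of its image $I'$. Indeed, at each hull step an element $f(a)\in I'$ lies in $f''X\cap I'$, which is small enough to have an upper bound in $N$. The set $I$ remains ${<}\lambda_4$-directed by ccc, so the COB family gives $\mathfrak b_4\ge\lambda_4$ and $\mathfrak d_4\le\lambda_5$.
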